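\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal{F}}

\title{Induced subgraphs with prescribed degree residues after linearly many random flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an arbitrary graph on $n$ vertices, and change the adjacency of each pair of vertices independently with probability $p\le 1/2$. We prove that for every $q\ge2$ and $\eps>0$ there is a constant $C$ such that, if $p\ge C/n$, then for each residue $r$ the resulting graph has, with high probability, an induced subgraph on at least $(1/q-\eps)n$ vertices with all degrees congruent to $r$ modulo $q$. The order of magnitude of $p$ is best possible when $r\not\equiv0$. More generally, all but $\eps n$ vertices can be covered by a bounded number of disjoint induced subgraphs of this kind. The corresponding problem without any perturbation remains open.
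\end{abstract}

\section{Introduction}

By a theorem of Gallai (see~\cite{Lov}, Exercise 5.17), any graph on $n$ vertices contains an induced subgraph on at least $n/2$ vertices in which every degree is even. The analogous question for odd degrees proved to be much harder. Following bounds of Caro~\cite{Caro} and Scott~\cite{Scott92}, Ferber and Krivelevich~\cite{FK} showed that a linear bound holds here too, provided that there are no isolated vertices.

Far less is known for larger moduli. Write $f(G,r,q)$ for the largest order of an induced subgraph of $G$ whose degrees are all $r \bmod q$. Scott~\cite{Scott01} proved that $f(G,1,q)$ is linear for bipartite graphs without isolated vertices, and the constant has since been studied by Hunter~\cite{Hunter} and Oh~\cite{Oh}. Ferber, Hardiman and Krivelevich drew attention to the general question.

\begin{problem}[\cite{FHK}]\label{prob:main}
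For $q\ge3$, find a linear lower bound on $f(G,r,q)$, imposing conditions on $G$ where these are necessary.
\end{problem}

They solved this problem for the binomial random graph, extending a result of Scott~\cite{Scott92} for $q=2$. As usual, an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Ferber, Hardiman and Krivelevich~\cite{FHK}]\label{thm:fhk}
Fix $q\ge2$ and $r$, and let $k$ be the largest integer with $\binom nk q^{-k}\ge1$. Then $f(G_{n,1/2},r,q)=k+O(\log^{10}n)$ with high probability.
\end{theorem}

They also showed that $G_{n,1/2}$ can, with high probability, be partitioned into $q+1$ induced subgraphs with all degrees $r\bmod q$. Balister, Powierski, Scott and Tan~\cite{BPST} determined the limiting distribution of the number of such partitions into $q$ parts, by an argument that remains valid for edge probabilities down to a large multiple of $(\log n)/n$.

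In this paper we show that a linear number of random changes is enough to give a linear bound in \emph{every} graph. For a graph $G$ on $n$ vertices, let $G_p$ be obtained by \emph{flipping} each pair of vertices (turning an edge into a non-edge, or vice versa) independently with probability $p$. This model was considered by Spielman and Teng~\cite{ST}. It gives $G_{n,p}$ when $G$ has no edges, and $G_{n,1/2}$ when $p=1/2$.

\begin{theorem}\label{thm:main}
For all $q\ge2$ and $\eps>0$ there is a constant $C$ such that the following holds. If $G$ is any graph on $n$ vertices, $r$ is an integer and $C/n\le p\le1/2$, then with high probability
\[
 f(G_p,r,q)\ge(1/q-\eps)n.
\]
\end{theorem}

The convergence is uniform in $G$ and $p$. The integer $k$ in Theorem~\ref{thm:fhk} is at most $en/q$, so the constant $1/q$ cannot be improved by more than a factor of $e$.

The same argument finds several disjoint subgraphs at once, each with its own residue. Taking $t$ large in the next statement, we can cover all but an arbitrarily small proportion of the vertices.

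\begin{theorem}\label{thm:main2}
For all $q\ge2$, $t\ge1$ and $\eps>0$ there is a constant $C$ such that the following holds. If $G$ is any graph on $n$ vertices, $r_1,\dots,r_t$ are integers and $C/n\le p\le1/2$, then with high probability there are disjoint sets $T_1,\dots,T_t\subseteq V(G)$ such that, for each $j$, all degrees in $G_p[T_j]$ are $r_j\bmod q$ and
\[
 |T_j|\ge\Big(\frac1q\Big(1-\frac1q\Big)^{j-1}-\eps\Big)n.
\]
\end{theorem}

The arguments in~\cite{BPST,FHK} are moment calculations, and rely on the whole degree sequence being very close to uniform modulo $q$, apart from a parity constraint. When $p=C/n$ each individual degree may have a small constant bias, and the biases multiply to an exponentially large error. We instead use equidistribution one vertex at a time, and combine it with a coupling that removes the dependence on $G$. Theorems~\ref{thm:main} and~\ref{thm:main2} are proved in Sections~\ref{sec:main}--\ref{sec:lemmas}.

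We do not solve Problem~\ref{prob:main} for unperturbed graphs. Our last result, proved in Section~\ref{sec:small}, shows that the amount of randomness in Theorem~\ref{thm:main} has the right order when $r\not\equiv0$. When $r\equiv0$, letting $C$ tend to $0$ while keeping a fixed linear bound is as hard as the unperturbed problem.

\begin{proposition}\label{prop:small}
Let $q\ge2$ and $0\le r<q$.
\begin{enumerate}
\item[(1)] Let $G$ have no edges. If $r\ge1$ and $p=o(1/n)$, or if $r\ge2$ and $p=c/n$ for a constant $c<1$, then $f(G_p,r,q)=o(n)$ with high probability.
\item[(2)] Let $\gamma>0$. Suppose that there are arbitrarily small $c>0$ such that, for every sequence of $n$-vertex graphs $G$, we have $f(G_{c/n},0,q)\ge\gamma n$ with high probability. Then $f(H,0,q)\ge\gamma|V(H)|$ for every graph $H$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

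Call a set $T$ of vertices \emph{good} if all degrees in $G_p[T]$ are $r\bmod q$. All congruences below are modulo $q$, and $n$ is assumed to be large. We write $d_A(v)$ for the number of neighbours of $v$ in $A$, $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$, all in $G_p$.

The main difficulty is that a subset of a good set need not be good. We cannot discard a vertex whose degree is wrong, since doing so changes the degrees of the others in a way that depends on $G$. The following lemma gets around this. It says that, for the purpose of a lower bound, we may discard a random set of variables and then choose the values of the remaining ones ourselves. It is a version of McDiarmid's coupling~\cite{McD}.

\begin{lemma}\label{lem:coupling}
Let $(\xi_i)_{i\in I}$ be a finite family of independent random variables, where $\xi_i$ takes each value in a finite set $\Omega_i$ with probability at least $\theta_i$. Let $W\subseteq I$ contain each $i$ independently with probability $\theta_i$. Let $\cF$ be any family of partial assignments, that is, functions $\phi$ defined on subsets of $I$ with $\phi(i)\in\Omega_i$. Then
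\begin{multline*}
 \Prb(\text{some $\phi\in\cF$ agrees with $\xi$ on its domain})\\
 \ge\Prb(\text{some $\phi\in\cF$ has domain contained in $W$}).
\end{multline*}
\end{lemma}

Most vertices of our good set will get the right degree from their random edges to a small set. For this we use a standard estimate with roots of unity, of the kind that underlies~\cite{BPST,FHK}.

\begin{lemma}\label{lem:fourier}
Let $p\le1/2$, and let $N$ be a sum of $m$ independent Bernoulli variables, each with mean $p$ or $1-p$. Then for every integer $a$,
\[
 \big|\Prb(N\equiv a)-1/q\big|\le e^{-4pm/q^2}.
\]
\end{lemma}

The degrees in the small set will be corrected all at once, using a consequence of the orientation theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}.

\begin{theorem}[Thomassen~\cite{Tho}]\label{thm:factor}
Let $H$ be a $(3q-2)$-edge-connected bipartite graph with vertex classes $A$ and $B$, and let $g\colon V(H)\to\Z$ satisfy $\sum_{v\in A}g(v)\equiv\sum_{v\in B}g(v)$. Then $H$ has a spanning subgraph in which every vertex $v$ has degree $g(v)\bmod q$.
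\end{theorem}

Finally, we need to know that the graph to which we apply Theorem~\ref{thm:factor} is not too small.

\begin{lemma}\label{lem:sparse}
For all $d\ge4$ and $0<\delta<1$ there is $\beta>0$ such that the following holds. Let $X$ and $Y$ be disjoint sets with $|X|=\lfloor\delta n\rfloor$ and $|X|+|Y|\le n$. Join each vertex of $Y$ to an independent, uniformly random $d$-subset of $X$. Then with probability $1-O(1/n)$, every non-empty subgraph of minimum degree at least $4$ has at least $\beta n$ vertices in each of $X$ and $Y$.
\end{lemma}

We postpone the proofs of the three lemmas to Section~\ref{sec:lemmas}.

To begin the proof of Theorem~\ref{thm:main}, assume as we may that $\eps<1/q$, and set
\[
 d=6q,\qquad \theta=2^{-d},\qquad \eta=\eps/3,\qquad \delta=\theta\eta/4.
\]
Take $\beta$ from Lemma~\ref{lem:sparse}, and then choose $C$ so that
\begin{equation}\label{eq:C}
 C\delta\ge2d\qquad\text{and}\qquad e^{-4C\beta/q^2}\le\eta.
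\end{equation}
It is enough to treat $p=C/n$. Indeed, for $C/n\le p\le1/2$ there is $p'\in[0,1/2]$ with $1-2p=(1-2p')(1-2C/n)$. Then $G_p$ has the same distribution as $(G_{p'})_{C/n}$, and we can condition on $G_{p'}$.

Fix a partition $V(G)=X\cup Y\cup U\cup Z$ with $|X|=\lfloor\delta n\rfloor$ and $|Y|=|U|=\lfloor\eta n\rfloor$, so that $|Z|\ge(1-3\eta)n$. We generate the flips between $X$ and $Y$ in two steps: each pair is \emph{marked} with probability $2p$, and each marked pair is flipped with probability $1/2$. Let $Y^\star$ be the set of vertices of $Y$ that lie in at least $d$ marked pairs. For each $y\in Y^\star$, select $d$ of these pairs uniformly at random and call them \emph{free}. Let $R$ be the bipartite graph of free pairs on $X\cup Y^\star$.

The number of marked pairs at a vertex of $Y$ is binomial with mean at least $C\delta\ge2d\ge24$. By Chebyshev's inequality, each vertex of $Y$ lies in $Y^\star$ with probability at least $5/6$, and these events are independent. Moreover, given $Y^\star$, the neighbourhoods in $R$ of its vertices are independent uniform $d$-subsets of $X$. Hence, by Lemma~\ref{lem:sparse}, with high probability
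\begin{enumerate}
\item[(a)] $|Y^\star|\ge\eta n/2$, and
\item[(b)] every non-empty subgraph of $R$ of minimum degree at least $4$ has at least $\beta n$ vertices in each class.
\end{enumerate}

Call a pair \emph{late} if it joins $Z$ to $X$, or $U$ to $X\cup Y$. We now condition on the marks, on $R$, and on the adjacency in $G_p$ of all pairs that are neither free nor late; we call these pairs \emph{exposed}. We assume that (a) and (b) hold. The pairs that are not exposed remain independent. Each free pair is an edge with probability $1/2$, and each late pair is an edge with probability $p$ or $1-p$.

We first show that there is a large good set if we are allowed to choose the free pairs at sufficiently many vertices.

\begin{lemma}\label{lem:choose}
Fix $W\subseteq Y^\star$ with $|W|\ge|X|$. With probability $1-o(1)$ over the late pairs, uniformly in $W$ and the conditioning, there is a set $T$ with $|T|\ge(1/q-\eps)n$ and $T\cap Y\subseteq W$ that is good for some choice of adjacencies of the free pairs meeting $T\cap Y$.
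\end{lemma}

\begin{proof}
Let $k=3q-2$. We find a $k$-edge-connected subgraph of $R[X\cup W]$ by a standard minimality argument. This graph has $d|W|\ge3q(|X|+|W|)$ edges, so among its subgraphs with $v\ge2$ vertices and at least $k(v-1)$ edges we can choose one, $H$, with $v$ least. If $H$ had a cut with fewer than $k$ edges and sides of sizes $v_1,v_2\ge1$, then it would have fewer than $k(v_1-1)+k(v_2-1)+k=k(v-1)$ edges. So $H$ is $k$-edge-connected.

Let $A\subseteq X$ and $B\subseteq W$ be the vertex classes of $H$. They do not depend on the late pairs, and since $k\ge4$, property (b) gives $|A|,|B|\ge\beta n$. Define
\[
 \xi_z=d_A(z)\in\Z/q\Z\quad(z\in Z),\qquad
 \xi_u=(d_A(u),d_B(u))\in(\Z/q\Z)^2\quad(u\in U).
\]
All the degrees appearing here depend on disjoint sets of late pairs, so they are independent. Put $\rho=1/q-\eta>0$. By Lemma~\ref{lem:fourier} and~\eqref{eq:C}, each $\xi_z$ takes each value with probability at least $\rho$, and each $\xi_u$ takes each value with probability at least $\rho^2$.

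A \emph{candidate} is a set $T=A\cup B\cup S\cup\{u\}$ of even size, where $u\in U$, $S\subseteq Z$ and $|S|\ge(1/q-\eps)n$. To each candidate we associate a partial assignment $\phi_T$ with domain $S\cup\{u\}$, given by
\begin{equation}\label{eq:phi}
 \phi_T(z)=r-d_{T\setminus A}(z)\quad(z\in S),\qquad
 \phi_T(u)=\big(r-d_S(u)-b,\ b\big),
\end{equation}
where
\begin{equation}\label{eq:b}
 b=r\big(|T|/2-|A|\big)+e(A)-e(B\cup S)-d_S(u).
\end{equation}
These expressions involve only exposed pairs, so $\{\phi_T\}$ is a fixed family of partial assignments.

Let $W'$ contain each vertex of $Z$ with probability $\rho$ and each vertex of $U$ with probability $\rho^2$, independently. We have
\[
 \E|W'\cap Z|\ge(1/q-\eta)(1-3\eta)n\ge(1/q-5\eps/6)n.
\]
So with high probability $W'$ meets $U$ and contains at least $(1/q-\eps)n+1$ vertices of $Z$. Omitting one of the latter if parity requires it, we see that $W'$ then contains the domain of some $\phi_T$. By Lemma~\ref{lem:coupling}, with high probability there is a candidate $T$ such that $\xi$ agrees with $\phi_T$.

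Fix such a $T$. By~\eqref{eq:phi}, every vertex of $S'=S\cup\{u\}$ has degree $r\bmod q$ in $T$, whatever the adjacencies of the free pairs. For the moment, set all free pairs meeting $B$ to be non-edges. Summing the degrees in $S'$ gives
\[
 r|S'|\equiv e(S',A)+e(S',B)+2e(S').
\]
Also $d_B(u)\equiv b$, so~\eqref{eq:b} gives
\[
 e(B\cup S')\equiv r\big(|T|/2-|A|\big)+e(A).
\]
It follows that
\begin{align*}
 \sum_{v\in A}d_T(v)-\sum_{v\in B}d_T(v)
 &=2e(A)-2e(B)+e(S',A)-e(S',B)\\
 &\equiv 2e(A)-2e(B\cup S')+r|S'|\\
 &\equiv r\big(2|A|-|T|+|S'|\big)\\
 &=r\big(|A|-|B|\big).
\end{align*}
Thus $g(v)=r-d_T(v)$ satisfies the hypothesis of Theorem~\ref{thm:factor} for $H$. Turn the pairs of the resulting spanning subgraph of $H$ into edges. This gives every vertex of $A\cup B$ degree $r\bmod q$ in $T$, and does not change the degrees in $S'$. So $T$ is good for this choice, and $T\cap Y=B\subseteq W$.
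\end{proof}

Of course, the free pairs are really random. To deal with this we apply Lemma~\ref{lem:coupling} a second time. For $y\in Y^\star$, let $\xi_y\in\{0,1\}^d$ record which of the free pairs at $y$ are edges. These variables are independent of each other and of the late pairs, and take each value with probability $\theta$.

Fix an outcome $\omega$ of the late pairs. If $T\cap Y\subseteq Y^\star$, then $G_p[T]$ is determined by $\omega$ and $(\xi_y)_{y\in T\cap Y}$. Let $\cF_\omega$ consist of those partial assignments $\phi$ on $Y^\star$ for which there is a set $T$ of size at least $(1/q-\eps)n$ such that $T\cap Y$ is the domain of $\phi$, and $T$ is good when the free pairs are set according to $\phi$. Let $W$ contain each vertex of $Y^\star$ with probability $\theta$, independently of each other and of $\omega$. Applying Lemma~\ref{lem:coupling} for each $\omega$ and then exchanging the order of averaging, we obtain
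\begin{align*}
 &\Prb\big(f(G_p,r,q)\ge(1/q-\eps)n\big)\\
 &\qquad\ge\E_\omega\Prb_W(\text{some $\phi\in\cF_\omega$ has domain contained in $W$})\\
 &\qquad=\E_W\Prb_\omega(\text{some $\phi\in\cF_\omega$ has domain contained in $W$})\\
 &\qquad\ge(1-o(1))\,\Prb(|W|\ge|X|),
\end{align*}
where the last step is Lemma~\ref{lem:choose}. By (a), $|W|$ is binomial with mean at least $\theta\eta n/2=2\delta n$, so $|W|\ge|X|$ with high probability. Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

We cannot simply iterate Theorem~\ref{thm:main}, since the set of vertices left over after the first step depends on the flips. Instead we run $t$ copies of the argument simultaneously, with a common set $Z$.

Assume that $\eps<1/q$, put $\eta=\eps/(3t)$, and define the other constants from $\eta$ as before. Again we may take $p=C/n$. Choose disjoint sets $X_j,Y_j,U_j$ for $1\le j\le t$, with $|X_j|=\lfloor\delta n\rfloor$ and $|Y_j|=|U_j|=\lfloor\eta n\rfloor$. Let $Z$ consist of the remaining vertices, of which there are at least $(1-3t\eta)n$. For each $j$, define $Y_j^\star$ and the free pairs between $X_j$ and $Y_j$ as in Section~\ref{sec:main}. With high probability (a) and (b) hold for every $j$. The late pairs are now those that join $Z$ to $X_j$, or $U_j$ to $X_j\cup Y_j$, for some $j$. We expose all pairs that are neither free nor late.

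Fix sets $W_j\subseteq Y_j^\star$ with $|W_j|\ge|X_j|$. As in Lemma~\ref{lem:choose}, we obtain $(3q-2)$-edge-connected graphs $H_j$ of free pairs, with classes $A_j\subseteq X_j$ and $B_j\subseteq W_j$ of size at least $\beta n$. Consider the variables
\[
 \xi_{z,j}=d_{A_j}(z)\quad(z\in Z,\ 1\le j\le t),\qquad
 \xi_u=(d_{A_j}(u),d_{B_j}(u))\quad(u\in U_j),
\]
taken modulo $q$. They are independent, and take each value with probability at least $\rho=1/q-\eta$ and $\rho^2$ respectively.

A candidate is now a tuple of disjoint sets $T_j=A_j\cup B_j\cup S_j\cup\{u_j\}$ of even size, where $u_j\in U_j$ and $S_j\subseteq Z$ is at least as large as the bound in the theorem. Its partial assignment is defined on the indices $(z,j)$ with $z\in S_j$ and on $u_1,\dots,u_t$, by applying~\eqref{eq:phi} and~\eqref{eq:b} to each $T_j$ with residue $r_j$. Once more, only exposed pairs are involved.

Let $W'$ be the random set of indices in Lemma~\ref{lem:coupling}, and let $S_j$ be the set of $z\in Z$ for which $j$ is least with $(z,j)\in W'$. Then $|S_j|$ is binomial with mean
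\[
 \rho(1-\rho)^{j-1}|Z|\ge\Big(\frac1q\Big(1-\frac1q\Big)^{j-1}-\frac{5\eps}6\Big)n,
\]
and with high probability $W'$ meets every $U_j$. After deleting at most one vertex from each $S_j$ to correct the parity, we find that with high probability $W'$ contains the domain of the assignment of some candidate. By Lemma~\ref{lem:coupling}, with high probability $\xi$ agrees with the assignment of some candidate. The calculation in Lemma~\ref{lem:choose} then applies to each $T_j$ separately. Since different values of $j$ use different free pairs, there is a choice of the free pairs meeting $B_1\cup\dots\cup B_t$ for which every $T_j$ has all degrees $r_j\bmod q$.

Finally, we apply Lemma~\ref{lem:coupling} to the variables $\xi_y$ with $y\in Y_1^\star\cup\dots\cup Y_t^\star$, exactly as at the end of Section~\ref{sec:main}. With high probability the random set $W$ satisfies $|W\cap Y_j^\star|\ge|X_j|$ for every $j$, and Theorem~\ref{thm:main2} follows.

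\section{Proofs of probabilistic lemmas}\label{sec:lemmas}

It remains to prove the three lemmas stated at the start of Section~\ref{sec:main}.

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $I=\{1,\dots,m\}$, and take $W$ independent of $\xi$. Say that an index $i$ is \emph{$j$-acceptable} for $\phi$ if either $i\le j$ and $\xi_i=\phi(i)$, or $i>j$ and $i\in W$. Let $E_j$ be the event that, for some $\phi\in\cF$, every index in the domain of $\phi$ is $j$-acceptable. We must show that $\Prb(E_m)\ge\Prb(E_0)$, so it is enough to prove that $\Prb(E_j)\ge\Prb(E_{j-1})$ for each $j\ge1$.

Condition on $(\xi_i)_{i\ne j}$ and $W\setminus\{j\}$. For $i\ne j$, being $j$-acceptable is the same as being $(j-1)$-acceptable. Let $\cF'$ be the set of $\phi\in\cF$ for which every index other than $j$ in the domain is acceptable. If $\cF'$ is empty then neither event occurs. If some member of $\cF'$ does not have $j$ in its domain then both occur. Otherwise $E_{j-1}$ occurs precisely when $j\in W$, which has probability $\theta_j$. In this case fix any $\phi\in\cF'$. Then $E_j$ occurs whenever $\xi_j=\phi(j)$, and this has probability at least $\theta_j$.
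\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Summing over the $q$th roots of unity $\zeta$, we have
\[
 \Prb(N\equiv a)=\frac1q\sum_\zeta\zeta^{-a}\,\E\zeta^N.
\]
The term $\zeta=1$ contributes $1/q$. If $\zeta\ne1$ then $1-\operatorname{Re}\zeta\ge2\sin^2(\pi/q)\ge8/q^2$. Hence, for $s\in\{p,1-p\}$,
\[
 |1-s+s\zeta|^2=1-2p(1-p)(1-\operatorname{Re}\zeta)\le1-8p/q^2.
\]
By independence $|\E\zeta^N|\le e^{-4pm/q^2}$, which gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $K=2d/\delta$ and $\beta_0=1/(4K^2)$. Any $m$ given pairs are all edges with probability at most $(d/|X|)^m\le(K/n)^m$. So the probability that some set of $v$ vertices, with $1\le v\le\beta_0n$, spans at least $2v$ edges is at most
\[
 \sum_{v\le\beta_0n}\Big(\frac{en}v\Big)^v\Big(\frac{ev}4\Big)^{2v}\Big(\frac Kn\Big)^{2v}
 \le\sum_{v\le\beta_0n}\Big(\frac{2K^2v}n\Big)^v
 \le\frac{2K^2}n\sum_{v\ge1}v2^{1-v},
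\]
which is $O(1/n)$.

Suppose that there is no such set, and consider a non-empty subgraph of minimum degree at least $4$, with classes $A\subseteq X$ and $B\subseteq Y$. If $|B|\ge|A|$, then $A$ together with any $|A|$ vertices of $B$ spans at least $4|A|$ edges. If $|B|<|A|$, then $A\cup B$ itself spans at least $4|A|$ edges. In both cases a set of at most $2|A|$ vertices spans at least twice as many edges as it has vertices, so $2|A|>\beta_0n$. Counting edges also gives $d|B|\ge4|A|$. We may therefore take $\beta=2\beta_0/d$.
\end{proof}

\section{When $p$ is smaller}\label{sec:small}

The assumption that $pn$ is large was used twice: to find a highly connected graph of free pairs, and to make the degrees into its classes nearly uniform modulo $q$. We finish by showing what happens without it.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For (1), we have $G_p=G_{n,p}$, and a subgraph with all degrees $r\bmod q$ has minimum degree at least $r$. If $p=o(1/n)$, then with high probability only $o(n)$ vertices are not isolated. If $p=c/n$ with $c<1$, then with high probability all but $o(n)$ vertices lie in components that are trees~\cite{ER}, and no such vertex belongs to a subgraph of minimum degree at least $2$.

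For (2), let $H$ have $h$ vertices, let $n$ be a multiple of $h$, and let $G$ consist of $n/h$ disjoint copies of $H$. When $p=c/n$, with high probability at most $cn$ pairs are flipped, so at most $2cn$ copies meet a flipped pair. Each of the other copies is unchanged and sends no edges to the rest of $G_p$. Hence with high probability
\[
 f(G_p,0,q)\le\frac nh f(H,0,q)+2chn.
\]
By hypothesis, this gives $f(H,0,q)\ge(\gamma-2ch)h$ for arbitrarily small $c>0$, and so $f(H,0,q)\ge\gamma h$.
\end{proof}

\end{document}
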